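\documentclass[reqno,11pt]{amsart}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\dto}{\stackrel{D}{\to}}

\title[The Decomposition Theorem for Quadratic Chaos]{A Short Proof of the Decomposition Theorem for Quadratic Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhattacharya, Das, Mukherjee, and Mukherjee determined the limit laws of the normalized sum of $X_uX_v$ over the edges of a large graph, where the $X_u$ are i.i.d.\ with mean $0$ and variance $1$. Each limit is an independent sum of a normal variance mixture, a Gaussian, and a weighted series of centered chi-squares. We give a short, self-contained proof of this theorem under its original hypotheses. After a Lindeberg replacement, the independence follows from one Gaussian integral and the fact that a co-degree is at most a degree. The proof uses no truncation, no subgraph counts, and no moments beyond the second. It also applies to edge weights that are bounded away from zero and infinity.
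\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,X_2,\ldots$ be i.i.d.\ random variables with mean $0$, variance $1$, and distribution $F$. Let $G_n$ be a simple graph on $\{1,\ldots,n\}$ with adjacency matrix $((a_{u,v}))$ and $m=m_n$ edges. The normalized {\it quadratic chaos} on $G_n$ is
\begin{align}\label{eq:Sn}
S_n:=\frac1{\sqrt m}\sum_{1\le u<v\le n}a_{u,v}X_uX_v ,
\end{align}
and we always assume that $m\to\infty$. Three graphs show what can happen. With $Z\sim N(0,1)$ independent of $X_1$, the limit of $S_n$ is
\begin{enumerate}
\item $Z$, for a perfect matching;
\item $(Z^2-1)/\sqrt2$, for the complete graph;
\item $X_1Z$, for a star.
\end{enumerate}
Normal limits of quadratic forms are a classical subject \cite{dejong,rotar}, and for Gaussian $F$ all limits were found by Sevastyanov \cite{sev}. For general $F$, Bhattacharya, Das, Mukherjee, and Mukherjee \cite{bdmm} proved that these three mechanisms account for every limit of $S_n$, and that they act independently.

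The independence is the hard part of \cite{bdmm}. There the variables are truncated, the edges are divided into six blocks, and mixed moments of all orders are expanded over multigraphs. These are estimated using the extremal subgraph counts of \cite{alon,fk}, the structure of fractional stable sets, and Hall's theorem. The Hanson--Wright inequality is then used to return from moments to distributions. In this paper we show that a direct calculation with characteristic functions replaces all of these steps.

\subsection{The Decomposition Theorem}

Label the vertices so that their degrees satisfy $d_1\ge d_2\ge\cdots\ge d_n$. The theorem has two hypotheses.

\begin{assumption}[Co-degrees]\label{as:codeg}
For all $r,s\ge1$, the limit
$$\sigma_{rs}:=\lim_{n\to\infty}\frac1m\sum_{v=1}^n a_{r,v}a_{v,s}$$
exists. We write $\Sigma=((\sigma_{rs}))_{r,s\ge1}$.
\end{assumption}

\begin{assumption}[Spectrum]\label{as:spec}
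List the eigenvalues of $((a_{u,v}))_{K<u,v\le n}$ as $\lambda_{n,K}^{(1)},\lambda_{n,K}^{(2)},\ldots$ in non-increasing order of absolute value, with $\lambda_{n,K}^{(j)}:=0$ for $j>n-K$. For all $j\ge1$, the iterated limit
$$\rho_j:=\lim_{K\to\infty}\lim_{n\to\infty}\frac{\lambda_{n,K}^{(j)}}{\sqrt m}$$
exists. It may have either sign.
\end{assumption}

\begin{theorem}[{\cite[Theorem 1.5]{bdmm}}]\label{thm:main}
Under Assumptions \ref{as:codeg} and \ref{as:spec},
$$S_n\dto Q:=Q_1+Q_2+Q_3,$$
where the three summands are independent and
\begin{itemize}
\item[--] $Q_1\sim N(0,\bm X_\infty^\top\Sigma\bm X_\infty)$, with $\bm X_\infty=(X_1,X_2,\ldots)^\top$;
\item[--] $Q_2\sim N(0,\rho^2)$, with $\rho^2:=1-\sum_{s\ge1}\sigma_{ss}-\frac12\sum_{j\ge1}\rho_j^2$;
\item[--] $Q_3\sim\frac12\sum_{j\ge1}\rho_jY_j$, with $Y_1,Y_2,\ldots$ i.i.d.\ $\chi_1^2-1$.
\end{itemize}
\end{theorem}

\begin{remark}
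As in \cite{bdmm}, $W:=\bm X_\infty^\top\Sigma\bm X_\infty$ is the $L^1$ limit of $W_K:=\sum_{r,s\le K}\sigma_{rs}X_rX_s$. The law $N(0,W)$ is the one with characteristic function $\Ex[e^{-t^2W/2}]$. Lemmas \ref{lm:U} and \ref{lm:V} show that $Q_1$, $Q_2$, and $Q_3$ are well defined.
\end{remark}

The proof is in Section \ref{sec:proof}. It separates the $K$ vertices of largest degree from the others, and rests on three facts.
\begin{itemize}
\item The variables at the other vertices can be replaced by a standard Gaussian vector $\bm Z$. Up to a negligible term, $S_n$ becomes $\bm b^\top\bm Z+\frac12\bm Z^\top B\bm Z$, where $B$ is deterministic and $\bm b$ depends only on $X_1,\ldots,X_K$.
\item The dependence between these two forms is controlled by $\norm{B\bm b}$. Since $B\bm b$ is made of co-degrees, $\Ex\norm{B\bm b}^2\le 2Kd_K/m$.
\item This bound tends to $2K\sigma_{KK}$ as $n\to\infty$. That in turn tends to $0$ as $K\to\infty$, because $\sigma_{KK}$ is monotone and summable.
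\end{itemize}
The same argument shows that there are no other limits.

\begin{theorem}[{\cite[Theorem 1.8]{bdmm}}]\label{thm:converse}
Suppose that $S_n$ converges in distribution, without Assumptions \ref{as:codeg} and \ref{as:spec}. Then its limit has the law of $Q$ for some $\Sigma$ and $(\rho_j)_{j\ge1}$.
\end{theorem}

\begin{remark}[Earlier work]
Two ideas are taken from \cite{bdmm}. One is to replace all but $K$ of the variables by Gaussians. The other is the co-degree bound, which is used in \cite[Section 3.2.2]{bdmm} for the vertices of medium degree only. Our observation is that this bound, inserted in the exact Gaussian formula, handles all the remaining vertices at once. The moment analysis is then unnecessary.

The other ingredients are classical. Lindeberg replacement for polynomials is developed in \cite{rotar,moo,csz}. The test function that lets us avoid truncation comes from Feller's proof of the necessity of Lindeberg's condition \cite[Section XV.6]{feller}. Lemma \ref{lm:indep} is a quantitative form of the Craig-type criterion \cite{craig} that $\bm b^\top\bm Z$ and $\bm Z^\top B\bm Z$ are independent when $B\bm b=0$; see \cite{nr} for asymptotic versions on Wiener space.

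Since \cite{bdmm}, Herry, Malicet, and Poly \cite{hmp} have shown that limits of polynomials of bounded degree in i.i.d.\ variables are polynomials in these variables and independent Gaussians. Their theorem allows arbitrary coefficients and assumes finite moments of all orders. It does not assert the independence in Theorem \ref{thm:main}, which can fail for general coefficients (Example \ref{ex:weights}). None of the results cited in this remark is used in our proofs.
\end{remark}

\subsection{Notation}
The {\it iterated limit} means $n\to\infty$ followed by $K\to\infty$. We write $\norm{\cdot}$ for the Euclidean norm, and often omit the dependence on $n$ and $K$. The variables $Z,Z_1,Z_2,\ldots$ are i.i.d.\ $N(0,1)$ and independent of $X_1,X_2,\ldots$.

\subsection*{Organization}
Section \ref{sec:examples} illustrates the role of $B\bm b$. Section \ref{sec:proof}, which can be read directly, proves the two theorems. Section \ref{sec:weights} extends them to bounded weights, and Section \ref{sec:conclusion} concludes.

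\section{Examples}\label{sec:examples}

In both examples we take $K=1$, with $\bm b$ and $B$ as in \eqref{eq:bB} below.

\begin{example}[A star over a matching]
For odd $n$, join vertex $1$ to every other vertex and place a perfect matching on $\{2,\ldots,n\}$. The star and the matching share all the variables $X_2,\ldots,X_n$. However, $B\bm b=\bm b/\sqrt m$ is negligible. Here $\sigma_{11}=\frac23$ and all other $\sigma_{rs}$ and $\rho_j$ vanish, so the limit is the independent sum $N(0,\frac23X_1^2)+N(0,\frac13)$.
\end{example}

\begin{example}[A heavy star over a clique]\label{ex:weights}
Now allow weights. Put weight $\sqrt n$ on the edges of $K_n$ at vertex $1$ and weight $1$ on the others, and normalize by $m:=\sum_{u<v}a_{u,v}^2\sim\frac32n^2$. Then $B\bm b=(n-2)\bm b/\sqrt m$ is not negligible. The central limit theorem and the law of large numbers give
$$S_n\dto\sqrt{2/3}\,\big(X_1Z+\tfrac12(Z^2-1)\big).$$
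Both assumptions hold, with $\sigma_{11}=\rho_1^2=\frac23$ and all other $\sigma_{rs}$ and $\rho_j$ zero. For Rademacher $F$ the limit equals $\sqrt{2/3}\,(\frac12(Z+X_1)^2-1)$, which is bounded below, whereas $Q$ is not. So Theorem \ref{thm:main} fails for arbitrary weights.
\end{example}

\section{Proofs of Theorem \ref{thm:main} and Theorem \ref{thm:converse}}\label{sec:proof}

Put $\delta_v:=d_v/m$. These numbers are non-increasing and sum to $2$, so
\begin{align}\label{eq:deg}
\sum_{v>K}\delta_v^2\le2\delta_K .
\end{align}
By Assumption \ref{as:codeg}, $\delta_s\to\sigma_{ss}$ as $n\to\infty$. Hence $\sigma_{ss}$ is non-increasing, $\sum_s\sigma_{ss}\le2$, and
\begin{align}\label{eq:Ksigma}
K\sigma_{KK}\le2\sum_{s>K/2}\sigma_{ss}\to0\qquad\text{as }K\to\infty.
\end{align}
For $1\le K<n$, let $\bm Z:=(Z_v)_{K<v\le n}$ and
\begin{align}\label{eq:bB}
\bm b:=\Big(\frac1{\sqrt m}\sum_{s\le K}a_{v,s}X_s\Big)_{K<v\le n},\qquad
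B:=\frac1{\sqrt m}((a_{u,v}))_{K<u,v\le n}.
\end{align}
Define
$$U:=\bm b^\top\bm Z,\qquad V:=\tfrac12\bm Z^\top B\bm Z,$$
and write $\lambda_j:=\lambda_{n,K}^{(j)}/\sqrt m$ for the eigenvalues of $B$. We compare $S_n$ with $U+V$, show that $U$ and $V$ are nearly independent, and then find the limit of each. Fix $t\in\R$ throughout.

\subsection{Gaussian Replacement}

\begin{lemma}\label{lm:replace}
$\displaystyle\lim_{K\to\infty}\limsup_{n\to\infty}\big|\Ex[e^{itS_n}]-\Ex[e^{it(U+V)}]\big|=0$.
\end{lemma}

\begin{proof}
Let $\psi(x):=|\Ex[e^{ixX_1}]-e^{-x^2/2}|$. Then $\psi\le2$, and $\psi(x)=o(x^2)$ as $x\to0$, because $X_1$ has mean $0$ and variance $1$.

For $K\le v\le n$, let $T_v$ be the form \eqref{eq:Sn} evaluated at $(X_1,\ldots,X_v,Z_{v+1},\ldots,Z_n)$. Thus $T_n=S_n$. Also, $T_K-U-V$ is the contribution of the edges inside $\{1,\ldots,K\}$, whose second moment is at most $K^2/m$. For $v>K$ we can write
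$$T_v=R_v+X_vL_v,\qquad T_{v-1}=R_v+Z_vL_v,\qquad
L_v:=\frac1{\sqrt m}\Big(\sum_{w<v}a_{v,w}X_w+\sum_{w>v}a_{v,w}Z_w\Big),$$
with $(R_v,L_v)$ independent of $(X_v,Z_v)$. Conditioning on $(R_v,L_v)$ and summing over $v$ gives
\begin{align}\label{eq:telescope}
\big|\Ex[e^{itS_n}]-\Ex[e^{it(U+V)}]\big|\le\frac{|t|K}{\sqrt m}+\sum_{v>K}\Ex[\psi(tL_v)].
\end{align}

The function $h(x):=\cos x-1+x^2/2$ vanishes at $0$ and is strictly increasing in $|x|$. So for each $\e>0$ there is a constant $c_\e$ such that $\psi(x)\le\e x^2+c_\e h(x)$ on $\R$. Now $L_v$ is a sum of $d_v$ independent terms, each distributed as $X_1/\sqrt m$ or $Z/\sqrt m$. Hence $\Ex[L_v^2]=\delta_v$, and comparing characteristic functions factor by factor gives
\begin{align}\label{eq:product}
\big|\Ex[e^{itL_v}]-e^{-t^2\delta_v/2}\big|\le d_v\,\psi(t/\sqrt m).
\end{align}
Take real parts and use $e^{-y}-1+y\le y^2/2$ for $y\ge0$. This yields $\Ex[h(tL_v)]\le t^4\delta_v^2/8+d_v\psi(t/\sqrt m)$. By \eqref{eq:deg},
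$$\sum_{v>K}\Ex[\psi(tL_v)]\le2\e t^2+c_\e\Big(\frac{t^4\delta_K}4+2m\,\psi(t/\sqrt m)\Big).$$
Here $m\psi(t/\sqrt m)\to0$ and $\delta_K\le2/K$. To finish, let $n\to\infty$, then $K\to\infty$, then $\e\to0$.
\end{proof}

\subsection{Asymptotic Independence of $U$ and $V$}

For real $x$ and $y$, completing the square gives
\begin{align}\label{eq:gauss}
\Ex\big[e^{iyZ+ix(Z^2-1)/2}\big]=f(x)\exp\Big(-\frac{y^2}{2(1-ix)}\Big),\qquad
f(x):=\frac{e^{-ix/2}}{\sqrt{1-ix}},
\end{align}
with the principal branch of the square root. Note that $|f|\le1$.

\begin{lemma}\label{lm:indep}
For all $1\le K<n$ and $\theta\in\R$,
$$\big|\Ex[e^{i\theta U+itV}]-\Ex[e^{i\theta U}]\,\Ex[e^{itV}]\big|\le\theta^2|t|\sqrt{K\delta_K}.$$
\end{lemma}

\begin{proof}
Let $\beta_j$ be the coordinates of $\bm b$ in an orthonormal eigenbasis of $B$. The coordinates $Z_j'$ of $\bm Z$ in this basis are i.i.d.\ $N(0,1)$ and independent of $\bm b$. Since $B$ has trace zero, $U=\sum_j\beta_jZ_j'$ and $V=\frac12\sum_j\lambda_j((Z_j')^2-1)$. By \eqref{eq:gauss},
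\begin{align}\label{eq:joint}
\Ex[e^{i\theta U+itV}]=\Ex\Big[\exp\Big(-\frac{\theta^2}2\sum_j\frac{\beta_j^2}{1-it\lambda_j}\Big)\Big]\prod_jf(t\lambda_j).
\end{align}
In particular,
\begin{align}\label{eq:marginals}
\Ex[e^{i\theta U}]=\Ex\big[e^{-\theta^2\norm{\bm b}^2/2}\big],\qquad\Ex[e^{itV}]=\prod_jf(t\lambda_j).
\end{align}
For real $x$, the number $(1-ix)^{-1}$ has positive real part and lies within $|x|$ of $1$. Also, $z\mapsto e^{-z}$ is $1$-Lipschitz on $\{\operatorname{Re}z\ge0\}$. So the difference in the lemma is at most
$$\frac{\theta^2|t|}2\,\Ex\Big[\sum_j\beta_j^2|\lambda_j|\Big]\le\frac{\theta^2|t|}2\sqrt{\Ex\norm{\bm b}^2\;\Ex\norm{B\bm b}^2},$$
by the Cauchy--Schwarz inequality. The variables $X_s$ are orthonormal, so $\Ex\norm{\bm b}^2=\frac1m\sum_{s\le K<v}a_{v,s}^2\le1$ and
\begin{align}\label{eq:key}
\Ex\norm{B\bm b}^2=\sum_{s\le K}\sum_{v>K}\Big(\frac1m\sum_{w>K}a_{v,w}a_{w,s}\Big)^2\le K\sum_{v>K}\delta_v^2\le2K\delta_K .
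\end{align}
Here we used $\sum_wa_{v,w}a_{w,s}\le d_v$ and then \eqref{eq:deg}. The lemma follows.
\end{proof}

\subsection{Distributional Limit of $U$}

\begin{lemma}\label{lm:U}
The sequence $W_K$ converges in $L^1$ to some $W\ge0$, and $\Ex[e^{itU}]\to\Ex[e^{-t^2W/2}]$ in the iterated limit.
\end{lemma}

\begin{proof}
For fixed $K$, Assumption \ref{as:codeg} gives the pointwise limit
$$\norm{\bm b}^2=\sum_{r,s\le K}X_rX_s\cdot\frac1m\sum_{v>K}a_{r,v}a_{v,s}\to W_K\qquad\text{as }n\to\infty,$$
because the omitted terms $v\le K$ change each coefficient by at most $K/m$. In particular $W_K\ge0$.

The diagonal part $\sum_{s\le K}\sigma_{ss}X_s^2$ of $W_K$ converges in $L^1$, since $\sum_s\sigma_{ss}<\infty$. The off-diagonal part converges in $L^2$, since the products $X_rX_s$ with $r<s$ are orthonormal and $\sigma_{rs}^2\le\sigma_{rr}\sigma_{ss}$ by the Cauchy--Schwarz inequality. Thus $W_K\to W$ in $L^1$. Now apply bounded convergence twice in \eqref{eq:marginals}.
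\end{proof}

\subsection{Distributional Limit of $V$}

\begin{lemma}\label{lm:V}
We have $\sum_j\rho_j^2<\infty$ and $\rho^2\ge0$, and $\Ex[e^{itV}]\to\Ex[e^{it(Q_2+Q_3)}]$ in the iterated limit.
\end{lemma}

\begin{proof}
Let $\tau:=1-\sum_s\sigma_{ss}$. In the iterated limit,
$$\sum_j\lambda_j^2=\frac1m\sum_{u,v>K}a_{u,v}^2=2-2\sum_{s\le K}\delta_s+\frac1m\sum_{r,s\le K}a_{r,s}^2\to2\tau .$$
Fatou's lemma gives $\sum_j\rho_j^2\le2\tau$. So $\rho^2\ge0$, and the series $Q_3$ converges in $L^2$, with characteristic function $\prod_jf(t\rho_j)$.

Write $f(x)=\exp(-x^2/4+g(x))$, where $g(x):=\frac{x^2}4-\frac{ix}2-\frac12\log(1-ix)$. Then $g(0)=0$ and $g'(x)=-\frac{ix^2}{2(1-ix)}$, so $|g(x)|\le|x|^3$. The $|\lambda_j|$ are non-increasing and $\sum_j\lambda_j^2\le2$. Hence $|g(t\lambda_j)|\le|t|^3(2/j)^{3/2}$, which is summable in $j$. By \eqref{eq:marginals}, Assumption \ref{as:spec}, and dominated convergence (first in $n$, then in $K$),
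\begin{align*}
\Ex[e^{itV}]=\exp\Big(-\frac{t^2}4\sum_j\lambda_j^2+\sum_jg(t\lambda_j)\Big)
&\to\exp\Big(-\frac{t^2\tau}2+\sum_jg(t\rho_j)\Big)\\
&=e^{-t^2\rho^2/2}\prod_jf(t\rho_j).\qedhere
\end{align*}
\end{proof}

\subsection{Completing the Proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lm:indep} with $\theta=t$, for every $K$,
\begin{align*}
\limsup_{n\to\infty}\big|\Ex[e^{itS_n}]-\Ex[e^{itQ}]\big|
&\le\limsup_{n\to\infty}\big|\Ex[e^{itS_n}]-\Ex[e^{it(U+V)}]\big|+|t|^3\sqrt{K\sigma_{KK}}\\
&\qquad+\limsup_{n\to\infty}\big|\Ex[e^{itU}]\,\Ex[e^{itV}]-\Ex[e^{itQ_1}]\,\Ex[e^{it(Q_2+Q_3)}]\big|.
\end{align*}
Let $K\to\infty$. The first term on the right vanishes by Lemma \ref{lm:replace}, the second by \eqref{eq:Ksigma}, and the third by Lemmas \ref{lm:U} and \ref{lm:V}. L\'evy's continuity theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
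The numbers $\frac1m\sum_va_{r,v}a_{v,s}$ and $\lambda_{n,K}^{(j)}/\sqrt m$ are bounded by $\sqrt2$ in absolute value. By a diagonal argument, choose a subsequence of $n$ along which they converge for all $r,s,j,K$. Then choose a subsequence of $K$ along which the limits of the latter converge for all $j$. The proof above applies unchanged with $n$ and $K$ restricted to these subsequences, and it identifies the limit of $S_n$ as $Q$.
\end{proof}

\section{Bounded Weights}\label{sec:weights}

The following extension was anticipated, for positive weights, in \cite[Section 6]{bdmm}.

\begin{corollary}
Fix $\kappa\ge1$. Let $((a_{u,v}))$ be real and symmetric with zero diagonal, and suppose that its non-zero entries satisfy $\kappa^{-1}\le|a_{u,v}|\le\kappa$. Put $d_v:=\sum_wa_{v,w}^2$ and $m:=\frac12\sum_vd_v$. If $d_1\ge\cdots\ge d_n$ and $m\to\infty$, then Theorems \ref{thm:main} and \ref{thm:converse} hold as stated.
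\end{corollary}

\begin{proof}
Section \ref{sec:proof} needs three changes. First, the bounds $K^2/m$ and $K/m$ for terms inside $\{1,\ldots,K\}$ gain a factor $\kappa^2$. Second, the right side of \eqref{eq:product} becomes $\sum_w\psi(ta_{v,w}/\sqrt m)$. For $t\ne0$, its sum over $v$ is at most
$$2t^2\sup_{0<|x|\le\kappa|t|/\sqrt m}\frac{\psi(x)}{x^2}\to0.$$
Third, in \eqref{eq:key} we use $|\sum_{w>K}a_{v,w}a_{w,s}|\le\kappa\sum_w|a_{v,w}|\le\kappa^2d_v$. This multiplies the bound in Lemma \ref{lm:indep} by $\kappa^2$.
\end{proof}

\section{Conclusion and Future Directions}\label{sec:conclusion}

The independence in Theorem \ref{thm:main} comes from the single estimate \eqref{eq:key}. For arbitrary weights this estimate fails, as in Example \ref{ex:weights}. The identity \eqref{eq:joint} remains valid, and its factors $(1-it\lambda_j)^{-1}$ then describe how the high-degree vertices interact with the chi-square terms. For forms of degree three or more, no such closed formula is available. It would be interesting to know whether co-degree bounds still force independence among the components of a chaos on a hypergraph.

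\end{document}
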